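\documentclass[a4paper,12pt,reqno]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\GDir}{{\Gamma_{\mathrm{D}}}}
\newcommand{\GNeu}{{\Gamma_{\mathrm{N}}}}
\newcommand{\HBC}{\HH^1_{\GDir}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Unf}{\mathcal{T}_\eps}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\pot}{{\mathrm{pot}}}
\newcommand{\sol}{{\mathrm{sol}}}
\newcommand{\oy}{\overline{y}}
\newcommand{\doy}{\dot{\overline{y}}}
\newcommand{\dd}{\,\mathrm{d}}
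\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{A short proof of stochastic homogenization for a scalar
viscoelastic model with hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hudson, Legoll and Leli\`evre identified the two--scale limit of a random
viscoelastic model with dry friction, which they proposed as a description
of filled rubber. This article gives a short proof of their theorem under the
same hypotheses. After a unitary change of variables, the oscillatory problem
and its limit become one monotone inclusion, posed on two different subspaces
of a Hilbert space. A single inequality then compares their solutions. The
argument needs no two--scale compactness, Legendre--Fenchel transform or
regularization of the dissipation, and it yields convergence in norm.
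\end{abstract}

\section{Introduction}

A piece of filled rubber which is stretched and then released traces out a
loop in the stress--strain plane, and the loop survives when the experiment is
run very slowly. To account for this, Hudson, Legoll and
Leli\`evre~\cite{HLL} proposed a model in which a linear elastic stress is
added to a dissipative stress which may include dry friction. Both
constitutive laws are random and oscillate on a small lengthscale $\eps$.

Their main theorem describes the limit $\eps\to0$ by a deterministic
displacement coupled to a random corrector field. Convergence is understood in
the two--scale sense of Bourgeat, Mikeli\'c and Wright~\cite{BMW}. The proof
writes the evolution as an identity involving the dissipation potential and its
Legendre--Fenchel transform, and takes the lower limit of each term along a
subsequence. This calls for three compactness lemmas, a Moreau regularization,
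a formula for the dual potential, and separate existence proofs for the
oscillatory and limiting problems.

Here we prove the same theorem by estimating the error directly. We take the
whole history of the strain rate as the unknown $v$. In suitable variables,
both problems then read
\[
  v\in V,\qquad \sigma\in V^\perp,\qquad \sigma\in Mv,
\]
where $\sigma$ is the total stress and $M$ is a strongly monotone operator
which does not depend on $\eps$. Only the subspace changes: it is $V_\eps$ for
the oscillatory problem and $V_0$ for the limit. One lemma therefore solves
both problems, and monotonicity gives
\[
  \|v^\eps-v^0\|^2\leq
  \text{const}\cdot\big(\dist(v^0,V_\eps)+\dist(\sigma^0,V_\eps^\perp)\big).
\]
That both distances tend to zero is a linear fact, which follows from the
product rule and the Weyl decomposition.

Several of the ideas we use come from earlier work. The change of variables is
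the stochastic unfolding of Neukamm and Varga~\cite{NV} and of Heida, Neukamm
and Varga~\cite{HNV}. The approximation of $v^0$ by elements of $V_\eps$ is
their recovery sequence. Unfolding is combined with a space--time Hilbert
setting for linear equations in~\cite{NVW}, and a related operator framework
appears in~\cite{DGJ}. Comparing the exact solution with a field built from the
limit problem belongs to the energy method of Murat and Tartar; it was carried
out for periodic viscoplasticity by Alber~\cite{Alber} and
Nesenenko~\cite{Nes}. Our error bound is of the type found by Falk~\cite{Falk}
for Galerkin methods, and the stability of variational inequalities under a
change of constraint goes back to Mosco~\cite{Mosco}. The contraction used for
existence is that of Lions and Stampacchia~\cite{LS}. The Weyl decomposition
and the use of skew--symmetric potentials are classical~\cite{JKO}.

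We know of no other proof of the theorem of~\cite{HLL}. Among stochastic
results for nonlinear evolutions, the closest in method is~\cite{HNV}. It
treats quadratic dissipation potentials, and it too passes to the limit in a
Legendre--Fenchel identity by two--scale compactness. We avoid those steps by
approximating the limiting \emph{stress} in the same way as the limiting strain
rate. We also mention Visintin's work on the periodic nonlinear Kelvin--Voigt
model~\cite{Vis}, and the results on random plasticity in~\cite{HS,HN}. The
latter concern almost every realization, whereas convergence here, as
in~\cite{HLL}, is in the mean.

Section~\ref{sec:model} recalls the model and summarizes the results.
Section~\ref{sec:setup} introduces $V_\eps$ and $V_0$ and proves the linear
approximation result. Section~\ref{sec:existence} establishes well--posedness,
and Section~\ref{sec:limit} proves the homogenization theorem. Only textbook
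facts are quoted without proof.

\section{Constitutive assumptions and main results}
\label{sec:model}

\subsection{General model}
\label{sec:general}

The following hypotheses are those of~\cite[Sections~2.3 and~3.1]{HLL}, and
they are in force throughout.

\paragraph{Assumptions on randomness.}
Let $(\Omega,\Sigma,\Prob)$ be a probability space with $\LL^2(\Omega)$
separable. Let $(\tau_x)_{x\in\R^d}$ be an action of $\R^d$ on $\Omega$ by
measure--preserving maps, with $(\omega,x)\mapsto\tau_x\omega$ jointly
measurable. The action is ergodic: an event which each $\tau_x$ preserves up to
a null set has probability $0$ or $1$.

\paragraph{Elastic constitutive law.}
The elastic coefficients are $A_0(\tau_{x/\eps}\omega)$, where
$A_0:\Omega\to\R^{d\times d}$ is measurable and symmetric. There are constants
$0<\underline{A}\leq\overline{A}$ such that, almost surely,
$\underline{A}|\xi|^2\leq\xi\cdot A_0\xi\leq\overline{A}|\xi|^2$ for all
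$\xi\in\R^d$.

\paragraph{Dissipative constitutive law.}
The dissipation density is $\psi_0(\tau_{x/\eps}\omega,\xi)$, where
$\psi_0:\Omega\times\R^d\to\R$ is measurable in $\omega$. There are constants
$c,C>0$ such that, almost surely,
\[
  0=\psi_0(\omega,0)\leq\psi_0(\omega,\xi)\leq C(1+|\xi|^2)\ \text{ for all }\xi,
  \qquad
  \xi\mapsto\psi_0(\omega,\xi)-c|\xi|^2\ \text{ is convex}.
\]

\paragraph{Evolution problem.}
The body is a bounded Lipschitz domain $\Dom\subset\R^d$. Its boundary consists
of a Dirichlet part $\GDir$ of non--zero capacity and a free part $\GNeu$. We
write $\HBC$ for the closure of $\CC^1_0(\Dom\cup\GNeu)$ in $\HH^1(\Dom)$, with
the norm $\|D_xw\|_{\LL^2(\Dom)}$. The hypothesis on $\GDir$ enters only
through the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
  \|w\|_{\LL^2(\Dom)}\leq C_P\|D_xw\|_{\LL^2(\Dom)}\qquad\text{for all }w\in\HBC.
\end{equation}
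Given a loading $\oy\in\HH^1([0,T];\HH^1(\Dom))$, define for $w\in\HBC$
\begin{align*}
  \Phi^\eps_{t,\omega}[w]&=\frac12\int_\Dom
  A_0(\tau_{x/\eps}\omega)\big(D_x\oy(t)+D_xw\big)\cdot\big(D_x\oy(t)+D_xw\big)\dd x,\\
  \Psi^\eps_{t,\omega}[w]&=\int_\Dom
  \psi_0\big(\tau_{x/\eps}\omega,D_x\doy(t)+D_xw\big)\dd x,
\end{align*}
where a dot denotes the time derivative. The displacement is $\oy+u^\eps$, where
\begin{equation}\label{eq:evolution}
  \partial\Psi^\eps_{t,\omega}[\dot u^\eps(t,\omega)]
  +\nabla\Phi^\eps_{t,\omega}[u^\eps(t,\omega)]\ni0
  \quad\text{in $(\HBC)'$ for a.e.\ $(t,\omega)$},\qquad u^\eps(0)=0.
\end{equation}

\subsection{Main results}

Both results below are due to~\cite{HLL}, apart from the convergence in norm.
Their precise forms open Sections~\ref{sec:existence} and~\ref{sec:limit}.

\begin{theorem}\label{th:existence}
Problem~\eqref{eq:evolution} has exactly one solution for each $\eps>0$.
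\end{theorem}

\begin{theorem}\label{th:main}
The system
\begin{align}
  -\dive_x\Ex\Big[\partial_\xi\psi_0\big(\omega,D_x\doy+D_x\dot u^\star+\dot\theta\big)
  +A_0\big(D_x\oy+D_xu^\star+\theta\big)\Big]&\ni0,\label{eq:macro}\\
  -\dive_\omega\Big[\partial_\xi\psi_0\big(\omega,D_x\doy+D_x\dot u^\star+\dot\theta\big)
  +A_0\big(D_x\oy+D_xu^\star+\theta\big)\Big]&\ni0,\label{eq:micro}
\end{align}
with zero initial data and $u^\star=0$ on $\GDir$, determines a unique
deterministic displacement $u^\star$ and a unique mean--zero corrector
$\theta$. As $\eps\to0$, the two--scale limits of $u^\eps$ and $D_xu^\eps$ are
$u^\star$ and $D_xu^\star+\theta$. After unfolding, the convergence holds in
norm.
\end{theorem}

\section{Functional analytic setting}
\label{sec:setup}

Set $Q=[0,T]\times\Omega\times\Dom$ and $\Hil=\LL^2(Q)^d$. We write
$(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of both
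$\LL^2(Q)$ and $\Hil$. Elements of Bochner spaces are identified with jointly
measurable functions.

\subsection{Stochastic two--scale convergence}
\label{sec:twoscale}

The map $(t,\omega,x)\mapsto(t,\tau_{x/\eps}\omega,x)$ and its inverse are
measurable for the product sigma--algebra on $Q$. By Fubini's theorem they
preserve the product measure. Hence the \emph{unfolding operator}
\[
  (\Unf f)(t,\omega,x)=f(t,\tau_{-x/\eps}\omega,x)
\]
is unitary on $\LL^2(Q)$ and on $\Hil$. It fixes deterministic functions and
commutes with integration in time.

In~\cite{HLL}, two--scale convergence of $f^\eps$ to $f$ means that
\[
  \int_Q f^\eps(t,\omega,x)\,\phi(t,\tau_{x/\eps}\omega,x)\longrightarrow\int_Q f\,\phi
\]
for every $\phi$ in a class of admissible functions contained in $\LL^2(Q)$.
The left--hand side equals $(\Unf f^\eps,\phi)$. Thus
\emph{$\|\Unf f^\eps-f\|\to0$ implies two--scale convergence}.

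\subsection{Stochastic derivatives}

The unitary group $f\mapsto f\circ\tau_x$ is strongly continuous on
$\LL^2(\Omega)$ \cite[Section~7.1]{JKO}. Its generators
$\delta_1,\dots,\delta_d$ are skew--symmetric, and we write
$D_\omega=(\delta_1,\dots,\delta_d)$. Let $\mathscr{D}^\infty(\Omega)$ consist of
the bounded functions having bounded derivatives of all orders. As in~\cite{HLL},
$\HH^1(\Omega)$ is the set of $f\in\LL^2(\Omega)$ for which some field
$D_\omega f\in\LL^2(\Omega)^d$ satisfies
\begin{equation}\label{eq:weakder}
  \Ex[\phi\,D_\omega f]=-\Ex[f\,D_\omega\phi]
  \qquad\text{for all }\phi\in\mathscr{D}^\infty(\Omega),
\end{equation}
and $\LL^2_\pot(\Omega)$ is the closure of $D_\omega\HH^1(\Omega)$ in
$\LL^2(\Omega)^d$.

For $\rho\in\CC^\infty_0(\R^d)$ and $f\in\LL^2(\Omega)$, put
$(\rho*f)(\omega)=\int\rho(z)f(\tau_{-z}\omega)\dd z$, and let $\Sm$ be the span
of these functions. We have $\delta_j(\rho*f)=(\partial_j\rho)*f$, so the
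$\delta_j$ map $\Sm$ to itself and commute there. Almost surely,
$x\mapsto(\rho*f)(\tau_x\omega)$ is the ordinary convolution of $\rho$ with a
locally integrable function. Hence, for $h\in\Sm$ and a.e.\ $\omega$, the
function $x\mapsto h(\tau_x\omega)$ is smooth and
\begin{equation}\label{eq:chain}
  D_x\big[h(\tau_x\omega)\big]=(D_\omega h)(\tau_x\omega).
\end{equation}
Fix a sequence of even mollifiers $\rho_n$. The operators $f\mapsto\rho_n*f$
are self--adjoint and converge strongly to the identity. For
$f\in\HH^1(\Omega)$, taking $\phi=\rho_n*g$ with $g\in\LL^\infty(\Omega)$
in~\eqref{eq:weakder} gives $D_\omega(\rho_n*f)=\rho_n*D_\omega f$. Therefore
$D_\omega\Sm$ is dense in $\LL^2_\pot(\Omega)$.

Let $\LL^2_\sol(\Omega)$ be the closed span of the fields $JD_\omega h$, where
$h\in\Sm$ and $J$ is a constant skew--symmetric matrix. The next lemma is the
only place where ergodicity is used.

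\begin{lemma}[Weyl decomposition]\label{th:weyl}
We have the orthogonal sum
$\LL^2(\Omega)^d=\R^d\oplus\LL^2_\pot(\Omega)\oplus\LL^2_\sol(\Omega)$.
\end{lemma}

\begin{proof}
For $h,k\in\Sm$, we have $\Ex[D_\omega h]=0$ and
$\Ex[D_\omega k\cdot JD_\omega h]=-\Ex[k\sum_{i,j}J_{ij}\delta_i\delta_jh]=0$.
The three spaces are thus orthogonal. Suppose that $\xi$ is orthogonal to all
of them. With $\Delta=\sum_j\delta_j^2$, the identity
\[
  (\Delta h)\,e_i=D_\omega(\delta_ih)
  +\sum_{j=1}^d(e_i\otimes e_j-e_j\otimes e_i)\,D_\omega(\delta_jh)
\]
shows that $\Ex[\xi_i\,\Delta h]=0$ for all $h\in\Sm$. The choice
$h=\rho_n*(\rho_n*\xi_i)$ gives $\Ex|D_\omega(\rho_n*\xi_i)|^2=0$.
By~\eqref{eq:chain} and ergodicity, $\rho_n*\xi_i$ is almost surely equal to its
mean $\Ex[\xi_i]=0$. Letting $n\to\infty$, we get $\xi=0$.
\end{proof}

\subsection{Stress and strain spaces}

Let $\Hil_\pot=\LL^2([0,T]\times\Dom;\LL^2_\pot(\Omega))$, and define
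$\Hil_\sol$ likewise. The spaces of strain rates are
\begin{align*}
  V_\eps&=\big\{\Unf D_xw \;\big|\; w\in\LL^2([0,T]\times\Omega;\HBC)\big\},\\
  V_0&=\big\{D_xw \;\big|\; w\in\LL^2([0,T];\HBC)\big\}\oplus\Hil_\pot.
\end{align*}
Both are closed subspaces of $\Hil$ by~\eqref{eq:poincare}. Their orthogonal
complements are the spaces of equilibrated stresses. By Lemma~\ref{th:weyl},
\[
  V_0^\perp=\Big\{\sigma\in\LL^2([0,T]\times\Dom)^d \;\Big|\;
  \int_\Dom\sigma(t)\cdot D_xw\dd x=0\ \text{ for all $w\in\HBC$ and a.e.\ $t$}\Big\}
  \oplus\Hil_\sol.
\]

\begin{lemma}\label{th:approx}
If $v\in V_0$ and $\sigma\in V_0^\perp$, then $\dist(v,V_\eps)\to0$ and
$\dist(\sigma,V_\eps^\perp)\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
The distance to a subspace is a seminorm bounded by $\|\cdot\|$, so it suffices
to prove each claim on a set with dense span. The deterministic summands of
$V_0$ and $V_0^\perp$ are fixed by $\Unf$, and so lie in $V_\eps$ and
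$V_\eps^\perp$ respectively. It remains to treat $v=\varphi\,D_\omega h$ and
$\sigma=\varphi\,JD_\omega h$, where $\varphi\in\CC^\infty_0((0,T)\times\Dom)$,
$h\in\Sm$ and $J$ is skew--symmetric. By~\eqref{eq:chain}, the function
$w^\eps=\eps\,\varphi(t,x)\,h(\tau_{x/\eps}\omega)$ satisfies
\begin{equation}\label{eq:recovery}
  \|w^\eps\|\to0\qquad\text{and}\qquad
  \Unf D_xw^\eps=\varphi\,D_\omega h+\eps\,h\,D_x\varphi
  \to\varphi\,D_\omega h\quad\text{in }\Hil.
\end{equation}
Since $\Unf D_xw^\eps\in V_\eps$, the first claim follows. As a function of $x$,
the field $JD_xw^\eps$ is smooth, compactly supported in $\Dom$ and
divergence--free. Hence $J\,\Unf D_xw^\eps\in V_\eps^\perp$, and this field
tends to $\sigma$.
\end{proof}

\section{Existence of solutions for fixed $\eps$}
\label{sec:existence}

\begin{theorem}[Precise form of Theorem~\ref{th:existence}]\label{th:existence2}
For each $\eps>0$, exactly one
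$u^\eps\in\HH^1([0,T];\LL^2(\Omega;\HBC))$ satisfies~\eqref{eq:evolution}.
\end{theorem}

We deduce this from a lemma which will also solve the limit problem. We use two
standard facts about a continuous convex function $I:\Hil\to\R$ and a closed
subspace $V\subset\Hil$
\cite[Chapter~I, Proposition~5.6 and Chapter~II, Proposition~1.2]{ET}. First,
by the sum rule for subdifferentials,
\begin{equation}\label{eq:sumrule}
  v\in V\text{ minimizes $I$ on $V$}
  \quad\Longleftrightarrow\quad \partial I(v)\cap V^\perp\neq\emptyset.
\end{equation}
Second, if $I$ is strongly convex, then it has a unique minimizer on $V$.

\subsection{The stress operator}

For $v\in\Hil$, define
\[
  F(v)=\int_Q\Big(\psi_0\big(\omega,D_x\doy+v\big)+A_0D_x\oy\cdot v\Big),\qquad
  (Kv)(t)=A_0\int_0^tv(s)\dd s,\qquad M=\partial F+K.
\]
The operator $M$ sends a strain rate to the stresses it can produce:
\begin{equation}\label{eq:pointwise}
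  \sigma\in Mv\quad\Longleftrightarrow\quad
  \sigma-A_0\Big(D_x\oy+\int_0^tv\dd s\Big)
  \in\partial_\xi\psi_0\big(\omega,D_x\doy+v\big)\ \text{ a.e.\ in }Q.
\end{equation}
Indeed, integrating the pointwise subgradient inequality gives ``$\Leftarrow$''.
For ``$\Rightarrow$'', compare $F(v)$ with $F(v+q\ind_E)$ for
$q\in\mathbb{Q}^d$ and measurable $E\subset Q$. This gives the pointwise
inequality almost everywhere for rational increments $q$, and then for all
increments because $\psi_0(\omega,\cdot)$ is continuous.

The functional $F$ is convex and bounded on bounded sets, hence Lipschitz on
bounded sets. As $K$ is a bounded linear operator, $M$ maps bounded sets to
bounded sets. By the symmetry of $A_0$,
\[
  (Kv,v)=\frac12\,\Ex\int_\Dom
  A_0\Big(\int_0^Tv\dd s\Big)\cdot\Big(\int_0^Tv\dd s\Big)\dd x\geq0.
\]
Since $F-c\|\cdot\|^2$ is convex, $\partial F$ is strongly monotone with constant
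$2c$. The same is therefore true of $M$:
\begin{equation}\label{eq:monotone}
  2c\,\|v-v'\|^2\leq(\sigma-\sigma',v-v')
  \qquad\text{whenever }\sigma\in Mv\text{ and }\sigma'\in Mv'.
\end{equation}

\begin{lemma}\label{th:subspace}
For every closed subspace $V\subset\Hil$, there is exactly one $v\in V$ such
that $Mv\cap V^\perp\neq\emptyset$. Moreover, there is a constant $R$,
independent of $V$, such that $\|v\|\leq R$ and $\|\sigma\|\leq R$ for all
$\sigma\in Mv$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$ with $\lambda\|K\|^2\leq4c$. For $z\in\Hil$, let $Sz$ be the
minimizer of $\lambda F+\frac12\|\cdot-z\|^2$ on $V$. By~\eqref{eq:sumrule},
\[
  z-Sz\in\lambda\,\partial F(Sz)+V^\perp.
\]
Subtracting two such relations and testing with $Sz-Sz'\in V$ gives
$(1+2c\lambda)\|Sz-Sz'\|\leq\|z-z'\|$. Since $(Kv,v)\geq0$, we also have
$\|\mathrm{Id}-\lambda K\|^2\leq1+\lambda^2\|K\|^2<(1+2c\lambda)^2$. Thus
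$v\mapsto S(v-\lambda Kv)$ is a contraction of $V$. Its fixed point satisfies
$-Kv\in\partial F(v)+V^\perp$, which proves existence.

For two solutions, with stresses chosen in $V^\perp$, the right--hand side
of~\eqref{eq:monotone} vanishes. This proves uniqueness. Finally, fix
$g\in\partial F(0)$, a set which is non--empty because $F$ is continuous. For
$\sigma\in Mv\cap V^\perp$, \eqref{eq:monotone} gives
$2c\|v\|^2\leq(\sigma-g,v)=-(g,v)$. Hence $\|v\|\leq\|g\|/(2c)$, and $M$ is
bounded on this ball.
\end{proof}

\subsection{Proof of Theorem~\ref{th:existence2}}

The map $u\mapsto v=\Unf D_x\dot u$ is a bijection from
$\{u\in\HH^1([0,T];\LL^2(\Omega;\HBC))\mid u(0)=0\}$ onto $V_\eps$, and
$\int_0^tv\dd s=\Unf D_xu$. By Lemma~\ref{th:subspace}, it is enough to show that
\begin{equation}\label{eq:equivalence}
  u\text{ solves~\eqref{eq:evolution}}\quad\Longleftrightarrow\quad
  Mv\cap V_\eps^\perp\neq\emptyset.
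\end{equation}
By the definition of the subdifferential, \eqref{eq:evolution} says that, for
a.e.\ $(t,\omega)$,
\begin{equation}\label{eq:VI}
  \Psi^\eps_{t,\omega}[w]-\Psi^\eps_{t,\omega}[\dot u]
  +\int_\Dom A_0(\tau_{x/\eps}\omega)(D_x\oy+D_xu)\cdot D_x(w-\dot u)\dd x\geq0
  \quad\text{for all }w\in\HBC.
\end{equation}
Suppose this holds. Take $w\in\LL^2([0,T]\times\Omega;\HBC)$, integrate in
$(t,\omega)$ and unfold. We find that $v$ minimizes $F+(Kv,\cdot)$ on $V_\eps$,
so $Mv\cap V_\eps^\perp\neq\emptyset$ by~\eqref{eq:sumrule}.

Conversely, let $\sigma\in Mv\cap V_\eps^\perp$ and put $\zeta=\Unf^{-1}\sigma$.
Test $\zeta$ with $\ind_E(t,\omega)D_xw(x)$, where $E$ is measurable and $w$ runs
through a countable dense subset of $\HBC$. It follows that, for a.e.\
$(t,\omega)$, we have $\int_\Dom\zeta\cdot D_xw\dd x=0$ for all $w\in\HBC$.
By~\eqref{eq:pointwise},
\[
  \zeta-A_0(\tau_{x/\eps}\omega)(D_x\oy+D_xu)
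  \in\partial_\xi\psi_0\big(\tau_{x/\eps}\omega,D_x\doy+D_x\dot u\big)
  \quad\text{a.e.\ in }Q.
\]
Integrating the corresponding subgradient inequality over $\Dom$
gives~\eqref{eq:VI}. \qed

\section{Obtaining a homogenized limit}
\label{sec:limit}

We give~\eqref{eq:macro}--\eqref{eq:micro} the meaning it has
in~\cite[Section~5]{HLL}. A pair $(u^\star,\theta)$ is a solution if there is a
single stress field $\sigma\in\Hil$ such that
\begin{equation}\label{eq:law}
  \sigma-A_0\big(D_x\oy+D_xu^\star+\theta\big)
  \in\partial_\xi\psi_0\big(\omega,D_x\doy+D_x\dot u^\star+\dot\theta\big)
  \quad\text{a.e.\ in }Q
\end{equation}
and, for a.e.\ $t$,
\begin{equation}\label{eq:balance}
  \int_\Dom\Ex[\sigma]\cdot D_xw\dd x=0
  \quad\text{and}\quad
  \int_\Dom\Ex[\sigma\cdot\vartheta]\dd x=0
\end{equation}
for all $w\in\HBC$ and all $\vartheta\in\LL^2(\Dom;\LL^2_\pot(\Omega))$.

\begin{theorem}[Precise form of Theorem~\ref{th:main}]\label{th:main2}
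Let $\oy\in\HH^1([0,T];\HH^1(\Dom))$. The
system~\eqref{eq:macro}--\eqref{eq:micro} has exactly one solution
\[
  u^\star\in\HH^1([0,T];\HBC),\qquad
  \theta\in\HH^1\big([0,T];\LL^2(\Dom;\LL^2_\pot(\Omega))\big)
\]
with $u^\star(0)=0$ and $\theta(0)=0$, and it satisfies $\Ex[\theta]=0$. As
$\eps\to0$, the solutions of~\eqref{eq:evolution} satisfy
\begin{equation}\label{eq:strong}
  u^\eps\to u^\star\qquad\text{and}\qquad \Unf D_xu^\eps\to D_xu^\star+\theta
\end{equation}
in the norm of $\HH^1([0,T];\LL^2(\Omega\times\Dom))$. In particular, $u^\eps$
and $D_xu^\eps$ two--scale converge to $u^\star$ and $D_xu^\star+\theta$. The
same holds for their time derivatives and for their values at each time.
\end{theorem}

\begin{proof}
\emph{Step 1. Existence and uniqueness for the limit.}
The map $(u^\star,\theta)\mapsto v=D_x\dot u^\star+\dot\theta$ is a bijection
from the pairs in the stated spaces with zero initial data onto $V_0$, and
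$\int_0^tv\dd s=D_xu^\star+\theta$. By~\eqref{eq:pointwise},
condition~\eqref{eq:law} says that $\sigma\in Mv$. Since the spaces of test
functions are separable, \eqref{eq:balance} says that $\sigma\in V_0^\perp$.
Lemma~\ref{th:subspace} with $V=V_0$ therefore gives a unique solution, and
$\Ex[\theta]=0$ by Lemma~\ref{th:weyl}.

\medskip\noindent
\emph{Step 2. Convergence of the strain rates.}
Let $v^\eps=\Unf D_x\dot u^\eps\in V_\eps$ and
$v^0=D_x\dot u^\star+\dot\theta\in V_0$. By~\eqref{eq:equivalence} and Step~1,
there are $\sigma^\eps\in Mv^\eps\cap V_\eps^\perp$ and
$\sigma^0\in Mv^0\cap V_0^\perp$. Using~\eqref{eq:monotone}, orthogonality and
the bounds of Lemma~\ref{th:subspace}, we obtain
\begin{align*}
  2c\,\|v^\eps-v^0\|^2\leq(\sigma^\eps-\sigma^0,v^\eps-v^0)
  &=-(\sigma^\eps,v^0)-(\sigma^0,v^\eps)\\
  &\leq R\dist(v^0,V_\eps)+R\dist(\sigma^0,V_\eps^\perp).
\end{align*}
The right--hand side tends to zero by Lemma~\ref{th:approx}.

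\medskip\noindent
\emph{Step 3. Convergence of the velocities.}
Let $\vartheta$ be a finite sum of fields $\varphi\,D_\omega h$ as
in~\eqref{eq:recovery}, and let $w^\eps$ be the corresponding sum of functions
$\eps\,\varphi\,h(\tau_{x/\eps}\omega)$. We apply~\eqref{eq:poincare} to
$\dot u^\eps-\dot u^\star-w^\eps$ and unfold:
\[
  \|\dot u^\eps-\dot u^\star\|
  \leq\|w^\eps\|+C_P\big\|v^\eps-D_x\dot u^\star-\Unf D_xw^\eps\big\|.
\]
By Step~2 and~\eqref{eq:recovery}, the right--hand side tends to
$C_P\|\dot\theta-\vartheta\|$. Such sums $\vartheta$ are dense in $\Hil_\pot$,
which contains $\dot\theta$. Hence $\|\dot u^\eps-\dot u^\star\|\to0$.

\medskip\noindent
\emph{Step 4. Conclusion.}
All the functions in~\eqref{eq:strong} vanish at $t=0$, and their time
derivatives converge in norm by Steps~2 and~3. Integrating in time
gives~\eqref{eq:strong}, together with convergence in
$\LL^2(\Omega\times\Dom)$ uniformly in $t$. Since $\Unf$ is unitary and fixes
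$u^\star$, we may replace $u^\eps$ by $\Unf u^\eps$ in the first limit. The
two--scale statements now follow from Section~\ref{sec:twoscale}.
\end{proof}

\begin{remark}[Other initial data]
A deterministic initial value $u_0\in\HBC$ is covered by replacing $\oy$ with
$\oy+u_0$. A comment following the theorem in the arXiv version of~\cite{HLL}
suggests, without proof, an extension to random $u_0$, with limiting initial
data $(\Ex[u_0],0)$. That extension is not part of the theorem, and it fails in
general. Take $\Dom=(0,1)$, $\GDir=\{0\}$, $\oy=0$, $A_0=1$,
$\psi_0=\frac12\xi^2+|\xi|$ and $u_0=2x\ind_E$, where $\Prob(E)=\frac12$. For
every $\eps$, the solution is $u^\eps=(1+\mathrm{e}^{-t})\,x\ind_E$, whose
expectation is $\frac12(1+\mathrm{e}^{-t})\,x$. The limit system started from
$(x,0)$, however, remains at rest, with $\sigma=0$.
\end{remark}

\end{document}
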